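\documentclass[letterpaper,leqno,11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[height=9.6in,width=5.95in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\aip}{\mathcal{A}_2}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[The GOE law for the Airy$_2$ process minus a parabola]{A short proof of the GOE law for the
  supremum of the \texorpdfstring{Airy$_2$}{Airy2} process minus a parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Starting from the extended Airy kernel, we give short proofs of Johansson's theorem that
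  $\sup_t(\aip(t)-t^2)$ has a rescaled Tracy-Widom GOE distribution, and of the continuum
  statistics formula of Corwin, Quastel and Remenik. The finite-dimensional distributions
  are read as an inclusion-exclusion sum for a Brownian bridge. The continuum limit is then
  one application of dominated convergence. In the passage to the whole line the
  oscillatory integral is evaluated exactly by the heat flow, and the bound
  $|\!\Ai|\le1$ controls what is left.
\end{abstract}

\maketitle

\section{Introduction}

The Airy$_2$ process $\aip$ of Pr\"ahofer and Spohn \cite{PS02} is the stationary process
which describes the fluctuations of curved interfaces in the KPZ universality class. Its
law is specified as follows. For a finite set $T\subset\rr$ and a function $g\colon T\to\rr$,
\begin{equation}\label{eq:def}
  \pp\big(\aip(t)\le g(t)\text{ for }t\in T\big)=\det(I-K_{\rm ext})_{L^2(E)},
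\end{equation}
where $E=\{(t,\xi):t\in T,\ \xi>g(t)\}$ carries the product of counting and Lebesgue
measure, and $K_{\rm ext}$ is the \emph{extended Airy kernel}
\begin{equation}\label{eq:ext}
  K_{\rm ext}(s,\xi;t,\eta)=\Big(\int_0^\infty-\,\uno{s<t}\int_{-\infty}^\infty\Big)
  d\lambda\,e^{(t-s)\lambda}\Ai(\xi+\lambda)\Ai(\eta+\lambda).
\end{equation}
The process has a version with continuous paths \cite{Joh03}, and we always work with it.

Our main purpose is to give a simple proof of the following theorem of Johansson
\cite{Joh03}, stated with the constant as corrected in \cite{CQR13}.

\begin{thm}\label{thm:goe}
  For all $m\in\rr$,
  \[\pp\Big(\sup_{t\in\rr}\big(\aip(t)-t^2\big)\le m\Big)=F_{\rm GOE}(4^{1/3}m).\]
\end{thm}

The Tracy-Widom GOE distribution $F_{\rm GOE}$ enters, as it does in \cite{CQR13}, only
through the formula of Ferrari and Spohn \cite{FS05}: writing $\ch=L^2(0,\infty)$,
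\begin{equation}\label{eq:FS}
  F_{\rm GOE}(s)=\det(I-B_s)_{\ch},\qquad B_s(\lambda,\mu)=\Ai(\lambda+\mu+s).
\end{equation}
Apart from \eqref{eq:FS} and the continuity of the paths, we use only textbook facts about
the Airy function, Fredholm determinants and Brownian motion.

Johansson obtained Theorem \ref{thm:goe} from last passage percolation. The first proof
from determinantal formulas is due to Corwin, Quastel and Remenik \cite{CQR13}, who deduced
it from a formula for the probability that $\aip$ stays below a curve. We will reprove that
formula too. To state it, let $H=-\p_x^2+x$, and for $\tau\ge0$ let $e^{\tau H}K_{\Ai}$ be
the operator on $L^2(\rr)$ with kernel
$\int_0^\infty d\lambda\,e^{-\tau\lambda}\Ai(x+\lambda)\Ai(y+\lambda)$. At $\tau=0$ this is
the Airy kernel $K_{\Ai}$, and for $\tau>0$ its range consists of bounded continuous
functions. For such a function $f$, and for $\ell<r$ and $g\in H^1([\ell,r])$, put
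$\Theta^g_{[\ell,r]}f=u(r,\cdot)$, where
\begin{equation}\label{eq:bvp}
  \begin{gathered}
    \p_tu+Hu=0\ \text{ for }x<g(t),\ \ell<t<r,\\
    u(\ell,x)=f(x)\uno{x<g(\ell)},\qquad u(t,x)=0\ \text{ for }x\ge g(t).
  \end{gathered}
\end{equation}
As usual we take the solution of at most exponential growth in $x$, which is the one given
by the Feynman-Kac formula.

\begin{thm}[\cite{CQR13}]\label{thm:cont}
  For $g\in H^1([\ell,r])$,
  \[\pp\big(\aip(t)\le g(t)\text{ for }t\in[\ell,r]\big)
    =\det\!\big(I-K_{\Ai}+\Theta^g_{[\ell,r]}e^{(r-\ell)H}K_{\Ai}\big)_{L^2(\rr)}.\]
\end{thm}

Both theorems will follow from a form of this identity in which $H$ does not appear. Let
\begin{equation}\label{eq:phi}
  p_s(x)=\frac{e^{-x^2/4s}}{\sqrt{4\pi s}}\quad(s>0),\qquad
  \phi_t(x)=e^{2t^3/3+tx}\Ai(x+t^2)\quad(t\in\rr).
\end{equation}
The function $\phi_t$ solves the heat equation at all times, positive and negative:
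$p_s*\phi_t=\phi_{s+t}$. Under $\pp_{x,y}$, let $b$ be a Brownian bridge from $x$ at time
$\ell$ to $y$ at time $r$, for the Brownian motion with transition density $p_s$. Given a
barrier $h\colon[\ell,r]\to\rr$, define
\begin{equation}\label{eq:q}
  q(x,y)=p_{r-\ell}(x-y)\,\pp_{x,y}\big(b(t)>h(t)\text{ for some }t\in[\ell,r]\big).
\end{equation}

\begin{thm}\label{thm:hit}
  Let $h$ be continuous. Then the integral
  \begin{equation}\label{eq:M}
    M(\lambda,\mu)=\int_{\rr^2}dx\,dy\,\phi_\ell(x+\lambda)\,q(x,y)\,\phi_{-r}(y+\mu)
  \end{equation}
  converges absolutely, it is the kernel of a trace class operator on $\ch$, and
  \[\pp\big(\aip(t)-t^2\le h(t)\text{ for }t\in[\ell,r]\big)=\det(I-M)_{\ch}.\]
\end{thm}

For a constant barrier $h\equiv m$ the reflection principle gives
\begin{equation}\label{eq:refl}
  q(x,y)=\begin{cases}
    p_{r-\ell}(x+y-2m)&\text{if }x,y\le m,\\
    p_{r-\ell}(x-y)&\text{otherwise.}
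  \end{cases}
\end{equation}
Take $[\ell,r]=[-L,L]$ and write $M_L$ for the corresponding operator. If we use the first
line of \eqref{eq:refl} on the whole plane and then correct the error, we get
$M_L=R_L+\Omega_L$, where
\begin{align}
  R_L(\lambda,\mu)&=\int_{\rr^2}dx\,dy\,\phi_{-L}(x+\lambda)\,p_{2L}(x+y-2m)\,\phi_{-L}(y+\mu),
  \label{eq:R}\\
  \Omega_L(\lambda,\mu)&=\int_{\max\{x,y\}>m}dx\,dy\,\phi_{-L}(x+\lambda)\,D(x,y)\,\phi_{-L}(y+\mu),
  \label{eq:Omega}
\end{align}
and $D(x,y)=p_{2L}(x-y)-p_{2L}(x+y-2m)$. The correction is small in the trace norm
$\|\cdot\|_1$, while the first term is the same for every $L$.

\begin{lem}\label{lem:omega}
  Let $L\ge1$ and $\ep_L=e^{-2L^3/3-mL}$. Then $\|\Omega_L\|_1\le4\ep_L+\ep_L^2$.
\end{lem}

\begin{prop}\label{prop:R}
  For every $L>0$ the integral \eqref{eq:R} converges absolutely, and
  \[R_L(\lambda,\mu)=R(\lambda,\mu):=2^{-1/3}\Ai\!\big(2^{-1/3}(\lambda+\mu+2m)\big).\]
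\end{prop}

Theorem \ref{thm:goe} follows at once. The determinant is continuous in trace norm, so
\[\pp\Big(\sup_{t\in\rr}\big(\aip(t)-t^2\big)\le m\Big)
  =\lim_{L\to\infty}\det(I-R-\Omega_L)_\ch=\det(I-R)_\ch.\]
The dilation $\lambda\mapsto2^{1/3}\lambda$ makes $R$ unitarily equivalent to
$B_{4^{1/3}m}$, and by \eqref{eq:FS} the last determinant is $F_{\rm GOE}(4^{1/3}m)$.

\medskip

Section \ref{sec:earlier} compares this argument with earlier ones and says what is taken
from them. Theorems \ref{thm:cont} and \ref{thm:hit} are proved in Section \ref{sec:hit},
Proposition \ref{prop:R} in Section \ref{sec:R}, and Lemma \ref{lem:omega} in Section
\ref{sec:omega}. Theorem \ref{thm:cont} is not needed for Theorem \ref{thm:goe}.

\section{Earlier derivations of Theorem \ref{thm:goe}}\label{sec:earlier}

Johansson's proof \cite{Joh03} combines a functional limit theorem for geometric last
passage percolation with the asymptotics of Baik and Rains \cite{BR01} for the point-to-line
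problem. An analogue for finitely many non-intersecting Brownian bridges was found by Nguyen
and Remenik \cite{NR17}.

The plan of our proof is that of \cite{CQR13}: refine a mesh, apply the reflection
principle, and separate a term independent of $L$ from a remainder. Up to the Airy transform
and a sign, $R_L$ and $\Omega_L$ are the operators studied there. That paper starts from a
path-integral version of \eqref{eq:def}, which involves the unbounded operators $e^{-tH}$ and
needs a separate justification \cite{QR13a,BCR15}. It takes the continuum limit through a
weighted Hilbert-Schmidt factorization, first for a parabola and then for $g\in H^1$ by the
Cameron-Martin theorem. Its longest step is the estimate of the remainder, which uses a
division into three regions, Laplace's method and a contour deformation.

Quastel and Remenik later avoided the oscillatory estimate by treating the two ends of the
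interval separately. In \cite{QR13b} they find the law of the supremum over
$(-\infty,\alpha]$ with Gaussian Hilbert-Schmidt estimates, and a second limit
$\alpha\to\infty$ leads to $F_{\rm GOE}$. In \cite{QR19} they cut the bridge at an
intermediate time and obtain a formula on the whole line in terms of hitting times. Both
papers take Theorem \ref{thm:cont} as their starting point. The formula of \cite{QR19} grew
into the Brownian scattering operator of Matetski, Quastel and Remenik
\cite[Section 4.1]{MQR21}, of which \eqref{eq:M} is the version for a finite interval.

Thus the formulas above are known, and several of our tools are borrowed. The functions
$\phi_t$ and their convolution rules are basic in \cite{MQR21}, whose Appendix A also bounds
trace norms by integrating rank one operators. Identity \eqref{eq:conv2} below appears in
Okounkov \cite{Oko02}. The algebra in Proposition \ref{prop:finite}, which inverts the
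triangular part of the extended kernel, underlies \cite{BCR15}. It is carried out in the same
form as here by Quastel and Rodriguez \cite[Section 2.1]{QRo26}, with a continuous compactly
supported potential in place of the barrier.

The simplification offered here is in the two limits. First, we regard \eqref{eq:M} as an
integral of rank one operators over the endpoints of the bridge. The mesh then enters only
through a scalar weight which increases under refinement, and a single Gaussian bound,
\eqref{eq:dom}, gives the continuum limit for every continuous barrier. No change of measure
is needed. Second, in the remainder we let one endpoint run over the whole line. The
oscillatory integral is then exactly $p_{2L}*\phi_{-L}=\phi_L$, and both ends of the interval
go to infinity together, with no asymptotic analysis, hitting times or intermediate half-line
formula.

\section{Proof of Theorems \ref{thm:cont} and \ref{thm:hit}}\label{sec:hit}

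We begin with the standard facts about Fredholm determinants that we need; see
\cite[Chapters 1--3]{Sim05}. We write $\|\cdot\|$ for $L^2$ norms and $f\otimes f'$ for the
rank one operator with kernel $f(\lambda)f'(\mu)$. Operators may act between different
$L^2$ spaces.

\begin{lem}\label{lem:fred}
  \mbox{}
  \begin{enumerate}[label=(\alph*),itemsep=3pt]
  \item On trace class operators, $A\mapsto\det(I+A)$ is continuous in trace norm, it equals
    $1$ if $A$ is nilpotent, and $\det((I+A)(I+B))=\det(I+A)\det(I+B)$.
  \item If $A$ and $B$ are Hilbert-Schmidt, or if one is trace class and the other bounded,
    then $AB$ and $BA$ are trace class and $\det(I-AB)=\det(I-BA)$.
  \item $\|f\otimes f'\|_1=\|f\|\,\|f'\|$, and therefore
    $\big\|\int d\omega\,f_\omega\otimes f'_\omega\big\|_1
    \le\int d\omega\,\|f_\omega\|\,\|f'_\omega\|$ for measurable families of $L^2$ functions.
  \end{enumerate}
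\end{lem}

The Airy function satisfies $|\!\Ai|\le1$ on $\rr$, decays faster than any exponential at
$+\infty$, and has Laplace transform $\int_\rr dx\,e^{zx}\Ai(x)=e^{z^3/3}$ for $\re z>0$
\cite[Chapter 9]{DLMF}. It follows that $e^{zx}\phi_t(x)$ is bounded and integrable when
$\re z>-t$, and a shift of $x$ gives
\begin{equation}\label{eq:laplace}
  \int_\rr dx\,e^{zx}\phi_t(x)=e^{z^3/3+tz^2},\qquad\re z>-t.
\end{equation}
Let $v_t(x)\in\ch$ denote the function $\lambda\mapsto\phi_t(x+\lambda)$. For each $c>|t|$
there is then a constant $C$ such that
\begin{equation}\label{eq:vbd}
  |\phi_t(x)|\le Ce^{-cx}\quad\text{and}\quad\|v_t(x)\|\le Ce^{-cx}\qquad\text{for all }x\in\rr.
\end{equation}

\begin{lem}\label{lem:conv}
  For all $t\in\rr$,
  \begin{align}
    p_s*\phi_t&=\phi_{s+t}&&\text{if }s>0,\label{eq:conv1}\\
    \int_\rr d\lambda\,\phi_{-s}(x+\lambda)\phi_t(y+\lambda)&=p_{t-s}(x-y)&&\text{if }s<t,
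    \label{eq:conv2}\\
    (\phi_{-t}*\phi_t)(x)&=2^{-1/3}\Ai(2^{-1/3}x).\label{eq:conv3}
  \end{align}
\end{lem}

\begin{proof}
  The left side of \eqref{eq:conv2} is the convolution of $\phi_{-s}(-\,\cdot)$ with
  $\phi_t$, evaluated at $y-x$. By \eqref{eq:laplace} and
  $\int dx\,e^{zx}p_s(x)=e^{sz^2}$, the three convolutions have Laplace transforms
  \[e^{z^3/3+(s+t)z^2},\qquad e^{(t-s)z^2},\qquad e^{2z^3/3}\]
  in the regions $\re z>-t$, $-t<\re z<-s$ and $\re z>|t|$ respectively. These are the
  transforms of the three right sides. All the functions are continuous, so the identities
  hold everywhere.
\end{proof}

Now fix a continuous $h$ on $[\ell,r]$, and put $\tau=r-\ell$ and $a=\min h$. A bridge which
exceeds $h$ also exceeds $a$, so \eqref{eq:refl} with $m=a$ gives
\begin{equation}\label{eq:dom}
  q(x,y)\le p_\tau\big((a-x)^++(a-y)^+\big).
\end{equation}
Taking $c>\max\{|\ell|,|r|\}$ in \eqref{eq:vbd}, we deduce that
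\begin{equation}\label{eq:int}
  \int_{\rr^2}dx\,dy\,q(x,y)\,\|v_\ell(x)\|\,\|v_{-r}(y)\|
  \le C\Big(\int_\rr dx\,e^{-((a-x)^+)^2/4\tau-cx}\Big)^2<\infty.
\end{equation}
The same bound shows that \eqref{eq:M} converges absolutely. By Lemma \ref{lem:fred}(c),
\[M=\int_{\rr^2}dx\,dy\,q(x,y)\,v_\ell(x)\otimes v_{-r}(y)\]
is trace class.

For a finite set $T\subset(\ell,r)$, define $q_T$ as in \eqref{eq:q} with $t$ restricted to
$T$, and define $M_T$ by \eqref{eq:M} with $q_T$ in place of $q$. Since $0\le q_T\le q$, the
bounds above apply to $M_T$ as well.

\begin{prop}\label{prop:finite}
  $\pp\big(\aip(t)-t^2\le h(t)\text{ for }t\in T\big)=\det(I-M_T)_\ch$.
\end{prop}

\begin{proof}
  Apply \eqref{eq:def} with $g(t)=h(t)+t^2$. The two integrals in \eqref{eq:ext} give
  $K_{\rm ext}=UV-W$ on $L^2(E)$, where $U\colon\ch\to L^2(E)$ and $V\colon L^2(E)\to\ch$
  have kernels
  \[U(s,\xi;\lambda)=e^{-s\lambda}\Ai(\xi+\lambda),\qquad
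    V(\lambda;t,\eta)=e^{t\lambda}\Ai(\eta+\lambda).\]
  Both are Hilbert-Schmidt, by the decay of $\Ai$ at $+\infty$. The $(s,t)$ block of $W$
  vanishes unless $\delta=t-s>0$. In that case it is a product of two kernels of the form
  $e^{\delta\lambda/2}\Ai(\xi+\lambda)$, with $\lambda\in\rr$ and $\xi$ bounded below, which
  are Hilbert-Schmidt because
  $\int_\rr d\lambda\,e^{\delta\lambda}\Ai(\xi+\lambda)^2=C_\delta e^{-\delta\xi}$. So $W$ is
  trace class and nilpotent, and Lemma \ref{lem:fred}(a,b) gives
  \begin{equation}\label{eq:red}
    \det(I+W-UV)=\det\!\big(I-(I+W)^{-1}UV\big)
    =\det\!\Big(I-\sum_{k=1}^{|T|}(-1)^{k-1}VW^{k-1}U\Big)_{\!\ch}.
  \end{equation}

  To identify the sum, write $\xi=x+s^2$, $\eta=y+t^2$ and $\gamma(t,x)=e^{2t^3/3+tx}$. By
  \eqref{eq:phi} and \eqref{eq:conv2}, the kernels of $U$, $V$ and $W$ become
  \[\gamma(s,x)\phi_{-s}(x+\lambda),\qquad\frac{\phi_t(y+\lambda)}{\gamma(t,y)},\qquad
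    \uno{s<t}\frac{\gamma(s,x)}{\gamma(t,y)}\,p_{t-s}(x-y).\]
  The factors $\gamma$ cancel in $VW^{k-1}U$. Its kernel is therefore the sum over
  $s_1<\dots<s_k$ in $T$ of
  \[\int_{x_i>h(s_i),\,1\le i\le k}dx_1\cdots dx_k\,\phi_{s_1}(x_1+\lambda)
    \Big(\prod_{i=1}^{k-1}p_{s_{i+1}-s_i}(x_i-x_{i+1})\Big)\phi_{-s_k}(x_k+\mu).\]
  Substitute $\phi_{s_1}=p_{s_1-\ell}*\phi_\ell$ and $\phi_{-s_k}=p_{r-s_k}*\phi_{-r}$. The
  chain of heat kernels now runs from time $\ell$ to time $r$, and the integral equals
  \[\int_{\rr^2}dx\,dy\,\phi_\ell(x+\lambda)\,p_\tau(x-y)\,
    \pp_{x,y}\big(b(s_i)>h(s_i)\text{ for }1\le i\le k\big)\,\phi_{-r}(y+\mu).\]
  Fubini's theorem applies here by \eqref{eq:vbd} and \eqref{eq:dom}. By
  inclusion-exclusion, the sum of these probabilities over $k$ and $s_1<\dots<s_k$, with
  signs $(-1)^{k-1}$, is the probability that $b(t)>h(t)$ for some $t\in T$. Hence the sum in
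  \eqref{eq:red} is $M_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
  Let $T_n\subset(\ell,r)$ be finite sets increasing to a dense subset of $[\ell,r]$. A
  continuous path exceeds $h$ somewhere on $[\ell,r]$ if and only if it does so on some
  $T_n$. Applied to $\aip(t)-t^2$, this shows that the probabilities in Proposition
  \ref{prop:finite} converge to the one in the theorem. Applied to $b$, it shows that
  $q_{T_n}\uparrow q$ pointwise. By \eqref{eq:int} and dominated convergence,
  \[\|M-M_{T_n}\|_1\le\int_{\rr^2}dx\,dy\,(q-q_{T_n})(x,y)\,\|v_\ell(x)\|\,\|v_{-r}(y)\|
    \longrightarrow0,\]
  so the determinants converge too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
  Both sides are invariant under time shifts, so we may take $r=0$ and $\ell=-\tau$. Put
  $h(t)=g(t)-t^2$. Define $J\colon\ch\to L^2(\rr)$ by
  $Jf(y)=\int_0^\infty d\lambda\Ai(y+\lambda)f(\lambda)=\langle v_0(y),f\rangle$. It is
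  bounded because the Fourier transform of $\Ai$ has modulus one, and $K_{\Ai}=JJ^*$.

  Fix $\psi\in L^2(\rr)$, let $f=J^*\psi$, and let $u$ solve \eqref{eq:bvp} with initial data
  \[e^{\tau H}K_{\Ai}\psi(x)=\int_0^\infty d\lambda\,e^{\ell\lambda}\Ai(x+\lambda)f(\lambda).\]
  Differentiating, one checks that $w(t,x)=e^{2t^3/3+tx}u(t,x+t^2)$ solves $\p_tw=\p_x^2w$
  for $x<h(t)$. It vanishes for $x\ge h(t)$, and $w(\ell,x)=\langle v_\ell(x),f\rangle$ for
  $x<h(\ell)$. Since $h\in H^1$ is H\"older continuous of order $\frac12$, the law of the
  iterated logarithm shows that a Brownian motion started on the graph of $h$, in either
  direction of time, exceeds $h$ immediately. So the boundary is regular, and killing a
  Brownian motion when it touches $h$ is the same as killing it when it exceeds $h$. The
  killed motion has transition density $p_\tau(x-y)-q(x,y)$, and the probabilistic solution
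  of the Dirichlet problem for the heat equation reads, for almost every $y$,
  \[u(0,y)=w(0,y)=\int_\rr dx\,\big(p_\tau(x-y)-q(x,y)\big)\langle v_\ell(x),f\rangle
    =Jf(y)-Nf(y).\]
  Here we used \eqref{eq:conv1} and set $N=\int_\rr dx\,q(x,\cdot)\otimes v_\ell(x)$. In
  other words,
  \[K_{\Ai}-\Theta^g_{[\ell,0]}e^{\tau H}K_{\Ai}=NJ^*.\]
  From \eqref{eq:dom} and $\int dy\,q(x,y)\le1$ we get $\|q(x,\cdot)\|^2\le p_\tau((a-x)^+)$,
  so $N$ is trace class by \eqref{eq:vbd} and Lemma \ref{lem:fred}(c). Finally,
  $J^*N=\int dx\,dy\,q(x,y)\,v_0(y)\otimes v_\ell(x)$ is the transpose of $M$. Thus
  $\det(I-NJ^*)=\det(I-J^*N)=\det(I-M)$, and Theorem \ref{thm:hit} gives the result.
\end{proof}

\section{Proof of Proposition \ref{prop:R}}\label{sec:R}

Take $c>L$. Then $p_{2L}(x+y-2m)\le Ce^{c(x+y)}$ and $e^{cx}\phi_{-L}(x)$ is integrable, so
\eqref{eq:R} converges absolutely. Integrating in $y$ by \eqref{eq:conv1} we get
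\[R_L(\lambda,\mu)=\int_\rr dx\,\phi_{-L}(x+\lambda)\,\phi_L(2m-x+\mu)
  =(\phi_{-L}*\phi_L)(\lambda+\mu+2m),\]
which is $R(\lambda,\mu)$ by \eqref{eq:conv3}.\qed

\section{Proof of Lemma \ref{lem:omega}}\label{sec:omega}

The integral \eqref{eq:Omega} converges absolutely, because its integrand is the difference
of those in \eqref{eq:M} and \eqref{eq:R}. Insert
\[\uno{\max\{x,y\}>m}=\uno{x>m}+\uno{y>m}-\uno{x>m}\uno{y>m}.\]
In the first term $y$ runs over the whole line, so the $y$ integral is given by
\eqref{eq:conv1}. The second term is the adjoint of the first, since $D$ is symmetric. Hence
$\Omega_L=X+X^*-Y$, where
\begin{align*}
  X&=\int_m^\infty dx\,v_{-L}(x)\otimes\big(v_L(x)-v_L(2m-x)\big),\\
  Y&=\int_m^\infty dx\int_m^\infty dy\,D(x,y)\,v_{-L}(x)\otimes v_{-L}(y).
\end{align*}
For $L\ge1$ we have $|D|\le p_{2L}(0)\le1$. By \eqref{eq:conv2} with $-s=t=L$ we also have,
for every $x$,
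\[\|v_L(x)\|^2\le\int_\rr d\lambda\,\phi_L(x+\lambda)^2=p_{2L}(0)\le1.\]
On the other hand, $|\!\Ai|\le1$ gives $|\phi_{-L}(x+\lambda)|\le e^{-2L^3/3-Lx-L\lambda}$,
so that
\[\int_m^\infty dx\,\|v_{-L}(x)\|\le\frac{e^{-2L^3/3-mL}}{L\sqrt{2L}}\le\ep_L.\]
Lemma \ref{lem:fred}(c) now yields $\|X^*\|_1=\|X\|_1\le2\ep_L$ and
$\|Y\|_1\le\ep_L^2$.\qed

\end{document}
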